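\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation*}{Notation}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Dl}{D_\ell}
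\newcommand{\Dr}{D_\textnormal{r}}
\newcommand{\Dt}{D_\textnormal{t}}
\newcommand{\size}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The largest automata in Christol's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridy showed that an algebraic power series of height $h$ and degree $d$ over the field with $q=p^f$ elements is generated by an automaton with at most $(1+o(1))q^{hd}$ states. We study how many states are needed in the worst case. For $f\ge3$ and all $h$ and $d$, the answer is $q^{hd}-q^{h(d-1)}+O(p^{hd})$, with an absolute implied constant. For $h,d\ge2$, we give an exact formula once $p$ and $f$ exceed thresholds that depend only on $h$ and $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^f$ with $p$ prime. By a theorem of Christol~\cite{Christol,CKMR}, a series $F=\sum_{n\ge0}a(n)x^n\in\F_q\llbracket x\rrbracket$ is algebraic over $\F_q(x)$ exactly when some finite automaton computes $a(n)$ from the base-$q$ digits of $n$. Let $N(F)$ be the least number of states in such an automaton. As in~\cite{Bridy,RSY}, the least significant digit is read first, and leading zeros must not affect the output. The \emph{height} $h$ and \emph{degree} $d$ of $F$ are the degrees in $x$ and $y$ of its minimal polynomial $P(x,y)$. For $h,d\ge1$, let $N_q(h,d)$ be the maximum of $N(F)$ over all $F$ of height $h$ and degree $d$.

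Bridy~\cite{Bridy} proved that $N_q(h,d)\le(1+o(1))q^{hd}$, and that this is sharp for $d=1$. Rowland, Stipulanti, and Yassawi~\cite[Theorem~1]{RSY} gave an explicit version for \emph{Furstenberg series}, which are those with $F(0)=0$ and $\frac{\partial P}{\partial y}(0,0)\ne0$:
\begin{equation}\label{RSY bound}
N(F)\le q^{hd}+q^{\gamma}\cL(h,d,d)+\floor{\log_qh}+\floor{\log_q\max(h,d)}+3.
\end{equation}
Here and throughout, $\gamma=(h-1)(d-1)$, and $\cL(h,d,d)$ is the largest lcm of the parts of three partitions of integers at most $h$, $d$, and $d$. Their computations suggested that $q^{hd}$ is also the right asymptotic size for $d\ge2$. Upper bounds are known in several variables~\cite{ABC} and modulo prime powers~\cite{RY,Shvets}, but those papers do not improve~\eqref{RSY bound}.

In this paper we lower both leading terms of~\eqref{RSY bound}, and we find the exact value of $N_q(h,d)$ when $p$ and $f$ are large. Our upper bound does not need the Furstenberg condition.

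\begin{theorem}\label{upper}
If $(q,h)\ne(2,1)$, then
\[
N_q(h,d)\le q^{hd}-q^{h(d-1)}+p^{\gamma}\cL(h,d,d)+\floor{\log_qh}+2.
\]
If $(q,h)=(2,1)$, the same holds without the term $-q^{h(d-1)}$.
\end{theorem}

The new main term is attained in every height and degree once $f\ge3$.

\begin{theorem}\label{lower}
Suppose that $f\ge3$, or that $q\ge3$ and $d\ge p$. Then there is a Furstenberg series $F$ of height $h$ and degree $d$ with
\[
N(F)\ge q^{hd}-q^{h(d-1)}.
\]
\end{theorem}

Landau's theorem gives $\cL(h,d,d)=e^{o(h+d)}$; see~\cite[Section~6]{RSY}. In the range of Theorem~\ref{lower}, we therefore have
\[
N_q(h,d)=q^{hd}-q^{h(d-1)}+O(p^{hd}),
\]
and $N_q(h,d)\sim(1-q^{-h})q^{hd}$ uniformly as $q+h+d\to\infty$. In this range Bridy's bound is asymptotically sharp as $q$ or $h$ grows, but not when only $d$ grows.

The exact formula requires more notation. For $h,d\ge2$, let $\cM(h,d)$ be the set of integers $\lcm(h,\lcm(\pi),\lcm(\pi'))$, where $\pi$ is a partition of $d-1$ and $\pi'$ is a partition of $d$. Put $\cO_p(2,2)=2p$, and for $\gamma\ge2$ put
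\[
\cO_p(h,d)=\max_{m\in\cM(h,d)}\max\bigl\{\lcm(m,p^{\gamma}-1),\ p\lcm(m,p^{\gamma-1}-1)\bigr\}.
\]

\begin{theorem}\label{exact}
Let $h,d\ge2$ and $p>\max\cM(h,d)$. For every power $q=p^f$,
\[
N_q(h,d)\le q^{hd}-q^{h(d-1)}+\cO_p(h,d).
\]
There is an integer $f_0(h,d)$, independent of $p$, such that a Furstenberg series attains this bound whenever $f\ge f_0(h,d)$.
\end{theorem}

For example, for large $f$ we have $N_q(2,2)=q^4-q^2+2p$ in every odd characteristic. For large $f$ and $p\ge7$, we have
\[
N_q(3,2)=q^6-q^3+\begin{cases}p^2-1&\text{if $p\equiv1\bmod3$,}\\3p(p-1)&\text{if $p\equiv2\bmod3$.}\end{cases}
\]

We represent states by differentials on a curve, following Bridy, who built on an idea of Speyer. From~\cite{RSY} we take the division of the states into the orbit of $F$ under the digit $0$ and the remaining states, and also the three ``borders'' that govern this orbit. The lower bounds have two further steps. First we find curves on which every digit acts invertibly, and we show that the resulting group contains enough translations to reach every state with a nonzero residue. When $d<p$, this uses a theorem of Aschbacher and Guralnick~\cite{AG} that depends on the classification of finite simple groups. Second, we use monodromy to make the orbit under the digit $0$ as long as possible.

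Section~\ref{numeric} compares Theorem~\ref{exact} with the data in~\cite{RSY}. Section~\ref{states} proves Theorem~\ref{upper}. Section~\ref{group} gives two criteria for transitivity, which we apply in Section~\ref{curves} to prove Theorem~\ref{lower}. Section~\ref{orbit} proves Theorem~\ref{exact}. In Section~\ref{small} we state conjectures for the cases that our proofs do not reach.

\section{Comparison with numeric data}\label{numeric}

Table~1 of~\cite{RSY} lists the largest unminimized automata found by exhaustive search. Minimizing any of them removes at most one state. Here are some of its entries, together with the formula in Theorem~\ref{exact}.
\[
\begin{array}{c|ccc|ccc}
(q,h,d)&(3,2,2)&(3,3,2)&(3,4,2)&(2,3,3)&(2,3,5)&(2,4,3)\\\hline
\text{unminimized}&79&727&6533&533&43913&4213\\
\text{formula}&78&726&6532&532&43912&4584
\end{array}
\]
The running example of~\cite{RSY} has $(q,h,d)=(3,2,4)$. Its minimal automaton has $5988$ states, which equals $3^8-3^6+\cO_3(2,4)$.

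Only the first column satisfies the hypothesis on $p$ in Theorem~\ref{exact}, and there we conclude that $N_3(2,2)=78$. The other values suggest that the formula holds more widely. The last column shows that it can fail in characteristic $2$.

\section{The space of possible states}\label{states}

In this section we identify states with differentials and count them using residues.

\begin{notation*}
Write $k=\F_q$. Let $F$ have height $h\ge1$ and degree $d$. Let $X$ be the smooth projective curve with function field $K=k(x,F)$, and write $y$ for $F$ viewed as a function on $X$. The genus $g$ of $X$ is at most $\gamma$, by Castelnuovo's inequality. The inclusion $K\subset k((x))$ defines a rational point $O$ at which $x$ is a uniformizer.

Let $\Dl$ and $\Dr$ be the divisors of zeros and poles of $x$, and let $\Dt$ be the divisor of poles of $y$. They have degrees $d,d,h$ and correspond to the left, right, and top borders in~\cite{RSY}. Let $X^\circ$ be the complement of $\Dl+\Dr$. Let $\Omega(D)$ be the space of differentials with divisor at least $-D$. Its dimension is $g+\deg D-1$ when $D>0$. Put
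\[
W_0=\Omega(\Dl),\qquad W=\Omega(\Dl+\Dt),
\]
so that $\size W=q^h\size{W_0}\le q^{hd}$, with equality when $g=\gamma$.
\end{notation*}

We recall some facts from~\cite[Sections~2 and~3]{Bridy}. The Cartier operator $\cC$ is additive and satisfies
\begin{equation}\label{Cartier}
\cC(G^p\omega)=G\,\cC\omega,\qquad \cC\,\Omega(D)\subseteq\Omega(\lceil D/p\rceil),\qquad \res_Q\cC\omega=(\res_Q\omega)^{1/p},
\end{equation}
where $\res_Q$ takes values in the residue field $k(Q)$. For $0\le m<p^e$, define $\sigma_{e,m}(\omega)=\cC^e(x^{-m}\omega)$. We identify $G\in K$ with $G\,dx/x$. Then $\sigma_{e,m}$ sends $\sum a(n)x^n$ to $\sum a(p^en+m)^{1/p^e}x^n$. Put $\sigma_r=\sigma_{1,r}$ and $\Lambda_r=\sigma_{f,r}$. The $\sigma_{e,m}$ are the compositions of the $\sigma_r$, each $\Lambda_r$ is $k$-linear, and
\begin{equation}\label{reconstruct}
G=\sum_{r=0}^{p-1}x^r\sigma_r(G)^p.
\end{equation}
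Let $\omega_F=y\,dx/x$. Since $N(F)$ is the size of the $q$-kernel, we have $N(F)=\size{\orb(\omega_F)\cup\cK}$, where $\orb$ denotes the orbit under $\Lambda_0$ and
\[
\cK=\{\sigma_{e,m}\omega_F: f\mid e,\ 1\le m<p^e\}.
\]
We bound $\cK$ first.

\begin{lemma}\label{cosets}
We have $\cK\subseteq W$. Let $Q$ be a point of $\Dt$ of degree $n$, and let $W'=\Omega(\Dl+\Dt-Q)$.
\begin{enumerate}
\item If $Q$ is a multiple point of $\Dt$, then $\cK\subseteq W'$.
\item If $Q$ is simple and lies in $X^\circ$, then $\cK\subseteq W'$ or $\cK\cap W'=\emptyset$.
\item If $Q$ is simple and lies outside $X^\circ$, then $\cK$ meets at most $n+1$ cosets of $W'$.
\end{enumerate}
Hence $\size\cK\le(1-q^{-n})\size W$, except possibly in case (3) with $q^n=2$.
\end{lemma}

\begin{proof}
For $1\le m<p^e$ we have $x^{-m}\omega_F\in\Omega(p^e\Dl+\Dt)$. By~\eqref{Cartier}, $\cK\subseteq\Omega(\Dl+\lceil\Dt/p\rceil)$. This proves the first assertion and (1).

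If $\omega$ has at most a simple pole at $Q\in X^\circ$, then
\begin{equation}\label{residue action}
\res_Q\sigma_{e,m}\omega=\bigl(x(Q)^{-m}\res_Q\omega\bigr)^{1/p^e},
\end{equation}
which proves (2).

For (3), suppose first that $Q$ lies in $\Dr$. The coset of a state is determined by its residue at $Q$. Since $\omega_F$ has at most a double pole at $Q$, this residue is $0$ for $m\ge2$. For $m=1$ it is one of the at most $n$ conjugates of $\res_Q(x^{-1}\omega_F)$ over $k$. If $Q$ lies in $\Dl$, argue in the same way with $x\sigma_{e,m}\omega_F=\cC^e(x^{p^e-m}\omega_F)\in\Omega(\Dr+\Dt)$. The exceptional value is then $m=p^e-1$.

The last assertion follows because $W'$ has index $q^n$ in $W$.
\end{proof}

The next lemma is the reason that $p^\gamma$ replaces $q^\gamma$. Its first assertion goes back to Manin~\cite{Manin}.

\begin{lemma}\label{orbit bound}
The characteristic polynomial $\chi$ of $\Lambda_0$ on $\Omega(0)$ lies in $\F_p[z]$. If $\omega$ has only simple poles, at points whose degrees divide $m$, then $\chi(\Lambda_0)(\Lambda_0^m-1)\omega=0$ and $\size{\orb(\omega)}\le mp^g$.
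\end{lemma}

\begin{proof}
If $A$ is a matrix of $\cC$ on $\Omega(0)$, then $\Lambda_0$ has matrix $AA^{(1/p)}\cdots A^{(1/p^{f-1})}$. Taking $p$th roots of the entries permutes the factors cyclically, so it fixes $\chi$.

By~\eqref{Cartier}, $\omega'=(\Lambda_0^m-1)\omega$ has no residues, so it lies in $\Omega(0)$. Thus $\F_p[\Lambda_0]\omega'$ has at most $p^g$ elements. The orbit of $\omega$ lies in the union of the sets $\Lambda_0^i\omega+\F_p[\Lambda_0]\omega'$ for $0\le i<m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
The poles of $\omega_F$ have order at most $h+1$, so they are simple after $\floor{\log_qh}+1$ applications of $\Lambda_0$. Let $m\le\cL(h,d,d)$ be the lcm of the degrees of the points of $\Dl+\Dr+\Dt$. Lemma~\ref{orbit bound} gives
\begin{equation}\label{general orbit}
\size{\orb(\omega_F)}\le\floor{\log_qh}+1+mp^\gamma.
\end{equation}

It remains to show that $\size\cK\le(1-q^{-h})\size W+1$ when $(q,h)\ne(2,1)$. This follows from Lemma~\ref{cosets}, unless $q=2$ and all points of $\Dt$ are simple, rational, and outside $X^\circ$. In that case, by the proof of the lemma, the states with $e\ge2$ lie in at most three cosets of $W_0$, according as $m=1$, $m=2^e-1$, or neither. So $\size\cK\le3\size{W_0}+1$, which suffices since $h\ge2$.
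\end{proof}

\section{Structure of the group generated by the Cartier operators}\label{group}

We now look for conditions under which $\cK=W\setminus W_0$. The function $y$ will be chosen later. In this section, $X$ is a smooth projective curve over $k$ with function field $K$, and $x\in K$ has degree $d$ and is a uniformizer at some rational point $O$. An additive subgroup of $K$ is \emph{stable} if every $\sigma_r$ maps it into itself. For example, $W_0$ is stable.

\begin{definition*}
The curve $X$ is \emph{totally ordinary} if $\sigma_0,\dots,\sigma_{p-1}$ are bijective on $W_0$. A closed point $Q\in X^\circ$ is \emph{primitive} if $x$ is unramified at $Q$ and $x(Q)$ generates the group $k(Q)^\times$. It is \emph{full} if, in addition, the compositions of the $\Lambda_r$ act transitively on $W_Q\setminus W_0$, where $W_Q=\Omega(\Dl+Q)$.
\end{definition*}

If $\Dt$ is a full point, then $\omega_F$ has a nonzero residue there. Hence $\Lambda_1\omega_F\in W\setminus W_0$, and
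\begin{equation}\label{full count}
\cK=W\setminus W_0.
\end{equation}

For the rest of this section, $X$ is totally ordinary. Let $Q$ be primitive, and let $\alpha=x(Q)$. The residue identifies $T=W_Q/W_0$ with $k(Q)$. By~\eqref{residue action}, the $\sigma_r$ generate a finite group $\Gamma_Q$ of automorphisms of $W_Q$, and the $\Lambda_r$ generate a subgroup that is transitive on $T\setminus\{0\}$. Every element of $\Gamma_Q$ has the form $\sigma_{e,m}$, and $f\mid e$ if it acts trivially on $T$.

The elements that act trivially on both $T$ and $W_0$ form a normal subgroup $\Theta_Q$ of \emph{translations}, which we view inside $\Hom_k(T,W_0)$. By the previous paragraph, $Q$ is full if
\begin{equation}\label{enough}
\{\theta(t):\theta\in\Theta_Q\}=W_0\quad\text{for all $t\ne0$.}
\end{equation}

Both of our criteria for~\eqref{enough} rest on the following lemma. The argument for (2) adapts a standard one for Cartier modules; compare~\cite{BB}.

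\begin{lemma}\label{saturation}
Let $U\subseteq K$ be stable, and let $M$ be its span over $\F_p(x)$.
\begin{enumerate}
\item $M$ is closed under $p$th powers.
\item If $M+k(x)=K$, then $W_0\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of the $p$th powers of the elements of $M$ has dimension at most $\dim M$, and it contains $M$ by~\eqref{reconstruct}. This proves (1).

For (2), let $\Omega^\circ$ be the module of differentials regular on $X^\circ$, and let $\mathcal N=\F_p[x^{\pm1}](U+k)$. Since $\cC(x^{pi-r}\omega)=x^i\sigma_r\omega$, we have $\cC\mathcal N\subseteq\mathcal N$. Since $\Omega^\circ$ is finitely generated over $\F_p[x^{\pm1}]$, there is a nonzero $\delta\in\F_p[x]$ with $\delta\Omega^\circ\subseteq\mathcal N$. For large $e$ we have $\cC^e(\delta\Omega^\circ)=\Omega^\circ$. Indeed, this can be checked locally, and for a uniformizer $t$ we have $\cC^e(t^{p^e-1}dt)=dt$. Therefore $W_0\subseteq\Omega^\circ\subseteq\mathcal N$.

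Choose $n$ with $W_0\subseteq\sum_{\size i<n}x^i(U+k)$, and choose $e$ with $p^e>2n$. For $\size i<n$, the operator $\sigma_{e,n}\circ x^i=\sigma_{e,n-i}$ preserves $U$ and kills $k$. Hence $W_0=\sigma_{e,n}W_0\subseteq U$.
\end{proof}

The first criterion will be used when $d\ge p$.

\begin{proposition}\label{criterion A}
Let $Q$ be primitive, and suppose that $x$ is unramified above every conjugate of $\alpha$ over $\F_p$. Suppose that some $\xi\in\Gamma_Q$ is trivial on $W_0$ and acts on $T$ as multiplication by an element $a\ne1$ with $\F_p(a)=k(Q)$. Then $Q$ is full.
\end{proposition}

\begin{proof}
Conjugation by $\xi$ shows that $\Theta_Q$ is closed under precomposition with $a$, and hence with $\F_p[a]=k(Q)$. So the left side of~\eqref{enough} is a group $W_1$ independent of $t\ne0$. Each conjugate of $\xi$ is trivial on $W_0$ and acts on $T$ by a power of $a$, so $\Theta_Q\langle\xi\rangle$ is normal in $\Gamma_Q$. It follows that
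\[
U=\sum_{\rho\in\Theta_Q\langle\xi\rangle}(\rho-1)W_Q=W_1+(\xi-1)W_Q
\]
is stable. Since $W_Q=W_0\oplus(\xi-1)W_Q$, we have $U\cap W_0=W_1$. By Lemma~\ref{saturation}, it suffices to show that the span $M$ of $U$ is $K$.

Choose $G\in U\setminus W_0$. There are $fd$ embeddings $\iota\colon K\to\bar k((x-\alpha))$ over $\F_p(x)$. Exactly one is centered at $Q$, since $k(Q)=\F_p(\alpha)$, and it is the only one for which $\iota(G)$ has a pole. If $M\ne K$, then some nonzero $G'\in K$ is orthogonal to $M$ under the trace form. Then $\sum_\iota\iota(G')\iota(G)^{p^e}=0$ for all $e$. This is impossible, because exactly one term has a pole of unbounded order.
\end{proof}

When $d<p$, we use irreducibility instead. Define the weighted sum of the finite branch points by
\[
b(X)=\sum_{z\in\bar k}\bigl(d-\size{x^{-1}(z)}\bigr)z\in k.
\]

\begin{lemma}\label{irreducible}
Suppose that $2\le d<p$, that the geometric monodromy group of $x\colon X\to\PP^1$ is $2$-transitive, and that $\F_p(b(X))=k$. Then every stable subgroup $U\not\subseteq k(x)$ contains $W_0$.
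\end{lemma}

\begin{proof}
Let $\mathbb K$ be a separable closure of $\F_p(x)$, and let $E$ be the set of embeddings $K\to\mathbb K$ over $\F_p(x)$. Then $K\otimes_{\F_p(x)}\mathbb K=\mathbb K^E$. By Lemma~\ref{saturation}(1), the subspace $(M+k(x))\otimes\mathbb K$ is closed under coordinatewise $p$th powers, so its reduced echelon basis has entries in $\F_p$. It is therefore spanned by a Galois submodule $Y\subseteq\F_p^E$.

Divide $E$ into $f$ blocks according to the restriction $\tau$ of an embedding to $k$. The subspace $k(x)$ corresponds to the functions that are constant on each block. The quotient of $\F_p^E$ by these functions is a direct sum $\bigoplus_\tau Y_\tau$. Each $Y_\tau$ is irreducible under the geometric Galois group, whose image on a block is $2$-transitive of order prime to $p$. The inertia invariants of $Y_\tau$ at $z$ have codimension $d-\size{x^{-1}(z)}$, computed on the conjugate curve $X^\tau$. Thus $Y_\tau$ determines $\tau(b(X))$, and the $Y_\tau$ are pairwise nonisomorphic.

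The full Galois group permutes the $Y_\tau$ transitively, so their sum is irreducible. Since $M\not\subseteq k(x)$, we get $M+k(x)=K$. Now apply Lemma~\ref{saturation}(2).
\end{proof}

We need the following result~\cite[Theorem~A]{AG}.

\begin{theorem}[Aschbacher--Guralnick]\label{AG}
If $Y$ is a faithful irreducible module over $\F_p$ for a finite group $L$, then $\size{H^1(L,Y)}<\size Y$.
\end{theorem}

\begin{proposition}\label{criterion B}
Suppose that $2\le d<p$, that $X$ has genus $(h-1)(d-1)$, and that the geometric monodromy group of $x$ is $2$-transitive. Let $Q_1,\dots,Q_{d-1}$ be distinct primitive points of degree $h$ such that
\begin{equation}\label{generates}
\F_p\bigl(b(X)/x(Q_i)\bigr)=k(Q_i)\quad\text{for each $i$.}
\end{equation}
Then some $Q_i$ is full. If $h\ge2$, then~\eqref{generates} holds whenever $b(X)\ne0$.
\end{proposition}

\begin{proof}
For the last assertion, suppose that $b(X)/x(Q_i)$ is a nonzero element of a proper subfield $k_0$. Then $x(Q_i)$ lies in $k^\times k_0^\times$, which has order at most $(q-1)(q^{h/2}-1)<q^h-1$. This contradicts primitivity.

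Let $\widetilde W=\Omega(\Dl+\sum_iQ_i)=\sum_iW_{Q_i}$. We claim that $\widetilde W\cap k(x)=0$. As $x$ is tamely ramified, a pole of order $\nu$ of a differential on $\PP^1$ pulls back to a pole of order $\epsilon(\nu-1)+1$ at each point of ramification index $\epsilon$ above it. Each $Q_i$ contains at most one geometric point of a given fiber, and that point is unramified, so the $Q_i$ do not exhaust any fiber. Hence a differential whose pullback lies in $\widetilde W$ has at most a simple pole at $0$ and no other pole. It must vanish, which proves the claim.

Fix $i$, and put $k'=k(Q_i)$ and $\alpha=x(Q_i)$. The curve $X'=X\otimes k'$, with the function $x/\alpha$ in place of $x$, is totally ordinary and satisfies the hypotheses of Lemma~\ref{irreducible}. This has two consequences.

First, every nonzero stable $k$-subspace $U\subseteq\widetilde W$ contains $W_0$, as one sees by applying the lemma to $U\otimes k'$.

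Second, identify $\eta\in W_0\otimes k'$ with the map $t\mapsto\operatorname{Tr}_{k'/k}(t\eta)$ in $\Hom_k(T,W_0)$. Since $\sigma_r^{-1}$ acts on $T$ by $t\mapsto\alpha^rt^p$, conjugation by $\sigma_r$ becomes $\eta\mapsto\cC((x/\alpha)^{-r}\eta)$. So $\Theta_{Q_i}$ is a stable subgroup for $X'$. If it is nonzero, then it is all of $\Hom_k(T,W_0)$, and $Q_i$ is full.

Suppose, then, that every $\Theta_{Q_i}$ is zero. Let $\Gamma$ be the group generated by the $\sigma_r$ on $\widetilde W$, and let $\Delta$ be the kernel of its action on $\widetilde W/W_0$. Then $\Delta$ is $k$-linear and acts faithfully on $W_0$. If $\Delta$ were trivial, we would have $\sigma_{e,m}=\sigma_{e,m+q^h-1}$ on $W_0$ whenever both are defined. The expansion at $O$ of every element of $W_0$ would then be periodic. This would give $W_0\subseteq k(x)$, contrary to the claim.

So we may choose a minimal normal subgroup $L$ of $\Gamma$ inside $\Delta$. The invariants $\widetilde W^L$ form a stable $k$-subspace that does not contain $W_0$, so $\widetilde W^L=0$. Thus $L$ is not a $p$-group, and $\widetilde W/W_0$ embeds in $H^1(L,W_0)$. This gives
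\[
\size{H^1(L,W_0)}\ge q^{h(d-1)}=\size{W_0}.
\]
On the other hand, $L$ is a product of isomorphic simple groups not of order $p$, so no normal subgroup of $L$ has a quotient of order $p$. Let $Y$ be a composition factor of the $\F_p[L]$-module $W_0$, and let $L_Y$ be the kernel of the action on $Y$. Inflation and restriction give $H^1(L,Y)=H^1(L/L_Y,Y)$. By Theorem~\ref{AG},
\[
\size{H^1(L,W_0)}\le\prod_Y\size{H^1(L,Y)}<\prod_Y\size Y=\size{W_0},
\]
which is a contradiction.
\end{proof}

\section{Curves that attain the main term}\label{curves}

Let $P=0$ be a smooth curve of bidegree $(h,d)$ in $\PP^1\times\PP^1$ on which $x$ is separating. It is geometrically irreducible of genus $\gamma$. Write $P_y=\partial P/\partial y$. By adjunction, $W_0$ consists of the differentials $S\,dx/(xP_y)$ with $\deg_xS\le h-1$ and $\deg_yS\le d-2$. On numerators we have
\begin{equation}\label{numerators}
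\sigma_r(S)=\mathsf C_r(SP^{p-1}),\quad\text{where}\quad \mathsf C_r\Bigl(\sum c_{i,j}x^iy^j\Bigr)=\sum c_{pi+r,\,pj+p-1}^{1/p}x^iy^j;
\end{equation}
see~\cite{SV} and~\cite[Section~3]{RSY}. By the determinant of such an operator we mean the determinant of the linear map obtained by omitting the $p$th roots.

Suppose that $X$ has a rational point $O$ as in Section~\ref{group}, and that some rational fiber of $y$ is a full point $Q$. Apply a M\"obius transformation to $y$ so that $y(O)=0$ and $y(Q)=\infty$. The expansion of $y$ at $O$ is then a Furstenberg series of height $h$ and degree $d$. By~\eqref{full count}, it needs at least $q^{hd}-q^{h(d-1)}$ states. We call such a curve \emph{extremal}.

We use curves $\psi(y)=\phi(x)$, where $\psi$ and $\phi$ are separable rational functions of degrees $d$ and $h$. Such a curve is smooth if $\psi$ and $\phi$ have no common critical value. Fix a generator $\alpha$ of $\F_{q^h}^\times$, with monic minimal polynomial $R=\sum_i\rho_ix^i$ over $k$.

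\begin{proposition}\label{wild}
If $q\ge3$ and $d\ge p$, there is an extremal curve of bidegree $(h,d)$.
\end{proposition}

\begin{proof}
Let $(n,e)=(d,p)$ if $p\nmid d$, and $(n,e)=(d-1,d)$ if $p\mid d$. Choose $c\in k\setminus\{0,1\}$, and let $\psi=(y^n-c)/y^e$. This function has degree $d$, and its only critical value is $\infty$. Since $\gcd(n,e)=1$, $c\ne1$, and $q\ge3$, linear independence of characters shows that $\psi$ is not constant on $k^\times$. Choose $\beta_0,\beta_1\in k^\times$ with $\psi(\beta_0)\ne\psi(\beta_1)$.

If $h=1$, put $B=x-1$ and $\ell=1$. If $h\ge2$, put $\ell=q^{h-1}-1$, and let $B$ be $x-1$ times a monic irreducible polynomial of degree $h-1$ other than $x$ and $x-1$. Every root $\zeta$ of $B$ satisfies $\zeta^\ell=1$. The element $\alpha^\ell$ has order $q-1$ if $h=1$, and order $(q^h-1)/(q-1)>q^{h/2}$ otherwise. So $\alpha^\ell\ne1$ and $\F_p(\alpha^\ell)=\F_{q^h}$.

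Let $A=\psi(\beta_1)B+\lambda R$, where $\lambda\in k^\times$ is chosen so that $A(0)/B(0)=\psi(\beta_0)$. Put
\[
P=B(x)(y^n-c)-A(x)y^e.
\]
This is the smooth curve $\psi=A/B$, and $x$ is branched only over the roots of $B$. We take $O=(0,\beta_0)$. The fiber $y=\beta_1$ is a primitive point $Q$ with $x(Q)=\alpha$.

Write $P=By^n-(cB+Ay^e)$, and recall that $p\mid e$ and $p\nmid n$. For $1\le j\le d-1$, let $\kappa\in\{0,\dots,p-1\}$ satisfy $p\mid j+n\kappa$, and put $j'=(j+n\kappa)/p$. Then $1\le j'\le n$ and $pj'\equiv j\bmod n$, so $j\mapsto j'$ permutes $\{1,\dots,d-1\}$. The binomial theorem and~\eqref{numerators} give, for $s\in k[x]$ of degree less than $h$,
\[
\mathsf C_r(sy^{j-1}P^{p-1})=c_j\,\tau_r(s)\,y^{j'-1}+(\text{higher powers of $y$}).
\]
Here $c_j\in k^\times$ is independent of $r$, and $\tau_r(s)=B\,\sigma_r(s/B)$ is computed on $\PP^1$.

The residues of $s\,dx/(xB)$ at the roots $\zeta$ of $B$ determine $s$. By~\eqref{residue action}, each $\tau_r$ is bijective, and $\tau_0\tau_1^{-1}$ has eigenvalues $\zeta^{1/p}$. Hence $X$ is totally ordinary, and $\sigma_0\sigma_1^{-1}$ is block triangular on $W_0$ with the same eigenvalues. On $T$ it is multiplication by $\alpha^{1/p}$. For large $i$, Proposition~\ref{criterion A} applies with $\xi=(\sigma_0\sigma_1^{-1})^{\ell p^i}$.
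\end{proof}

For $d<p$, we choose the coefficients by a leading monomial argument, as in the Combinatorial Nullstellensatz~\cite{Alon}. The idea of isolating the diagonal term in a Hasse--Witt determinant is due to Adolphson and Sperber~\cite{AS}.

\begin{proposition}\label{tame}
If $2\le d<p$ and $f\ge3$, there is an extremal curve of bidegree $(h,d)$.
\end{proposition}

\begin{proof}
We first choose $\psi$. Let $v_1\in k[y]$ be monic with $d-1$ distinct roots in $k\setminus\{0,-1\}$. For $t\in k$, put
\[
v=(y-t)v_1,\qquad u=v+tv_1(0)(1+y),
\]
so that $u(0)=0$. For $0\le r<p$, consider $\mu_r(s)=\mathsf C_0(su^{p-1-r}v^r)$ on polynomials $s\in k[y]$ of degree at most $d-2$. When $t=0$, we have $u=v$, and $\mu_r$ is the Cartier operator on the differentials $s\,dy/v$. These are determined by their residues, so $\mu_r$ is bijective. Thus $\prod_r\det\mu_r$ is a nonzero polynomial in $t$ of degree at most $p(p-1)(d-1)$. As $q\ge p^3$, we may choose $t$ so that every $\mu_r$ is bijective and $t(t+1)v_1(t)\ne0$.

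The polynomials $u$ and $v$ are coprime, and $v$ is square-free. So is $u$, since every polynomial in the image of $\mu_0$ would vanish at a multiple root of $u$. Hence $\psi=u/v$ has degree $d$, and its set $Z$ of critical values lies in $\bar k^\times$. Put $m_c=d-\size{\psi^{-1}(c)}$. Then $\sum_{c\in Z}m_c=2d-2$ by the Riemann--Hurwitz formula. The ramification indices above $1$ are $d-1$ and $1$, so $\size Z\le d+1\le p$.

Now let $A=a_1x+\dots+a_hx^h$, put $a_0=0$, and let
\[
P=R(x)u(y)-A(x)v(y),\qquad b=-\sum_{c\in Z}m_c\frac{a_{h-1}-c\rho_{h-1}}{a_h-c}.
\]
We seek $a_1,\dots,a_h\in k$ such that
\begin{enumerate}
\item $\det\sigma_r\ne0$ for all $r$, on the space of numerators of $W_0$;
\item $a_h\ne0$, and $A-cR$ is square-free of degree $h$ for all $c\in Z$;
\item $b\ne0$ if $h\ge2$, and $\F_p(b/\alpha)=k$ if $h=1$.
\end{enumerate}
Given these, the curve $\psi=A/R$ is smooth and totally ordinary, and $b(X)=b$. We take $O=(0,0)$. The monodromy group of $x$ is transitive and contains an element of cycle type $(d-1,1)$, so it is $2$-transitive. The fibers of $y$ over the $d$ roots of $v$ are primitive points, and Proposition~\ref{criterion B} shows that one of them is full.

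Give $a_i$ the weight $w(i)=i(2h-i)$, and extend $w$ piecewise linearly to a concave function on $[0,h]$. Divide the matrix of $\sigma_r$ into blocks according to powers of $x$. The block from $x^i$ to $x^j$ comes from the coefficient of $x^{(p-1)z}$ in $P^{p-1}$, where $(p-1)z=pj+r-i$. Put $z_i=i+r/(p-1)$, so that $(p-1)z+z_i=pz_j$. By concavity, the entries of this block, if nonzero, have weight at most
\[
(p-1)w(z)\le p\,w(z_j)-w(z_i).
\]
The inequality is strict for $i\ne j$, since then $\size{z-z_i}>1$.

In the $i$th diagonal block, the part of weight $(p-1)w(z_i)$ is a nonzero constant times $a_1^r\mu_r$ if $i=0$. If $i\ge1$, it is a nonzero constant times $a_i^{p-1-r}a_{i+1}^r\mu_{p-1}$. These blocks are invertible, so $\det\sigma_r$ has a unique monomial of largest weight, which comes from the diagonal blocks. In the leading monomial of $\prod_r\det\sigma_r$, every exponent is at most $p(p-1)(d-1)$.

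Suppose that $h\ge2$. For strictly concave weights, the leading term of $\disc(A-cR)$ is $\pm(a_1\cdots a_{h-1})^2$; see~\cite[Chapter~12, Section~2]{GKZ}. The polynomial $b\prod_c(a_h-c)$ has leading term $-(2d-2)a_{h-1}a_h^{\size Z-1}$. Hence every exponent in the leading monomial of
\[
a_h\,b\prod_{r=0}^{p-1}\det\sigma_r\prod_{c\in Z}(a_h-c)^2\disc(A-cR)
\]
is at most $p(p-1)(p-2)+2p+1<q$. Reduction modulo the polynomials $a_i^q-a_i$ only lowers weights, so it leaves this monomial intact. The product is therefore nonzero at some point of $k^h$, and (1)--(3) hold there.

Suppose that $h=1$. Conditions (1) and (2) exclude at most $\frac12p(p-1)(p-2)+p+1\le q/2$ values of $a_1$. The function $b/\alpha=-\sum_cm_cc/(a_1-c)$ is nonconstant of degree at most $p$. Since $f\ge3$, at most $q/p^2$ elements of $k$ lie in proper subfields. So (3) excludes at most $q/p\le q/3$ further values, and some value remains.
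\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For $d\ge2$, use Propositions~\ref{wild} and~\ref{tame}. For $d=1$ we have $W_0=0$, so every primitive point is full, and we take $F=x/R$. This last case is essentially Bridy's construction.
\end{proof}

\section{Maximal orbit size under $\Lambda_0$}\label{orbit}

In this section $h,d\ge2$ and $p>\max(h,d)$. We begin with the inequality in Theorem~\ref{exact}.

\begin{lemma}\label{arithmetic}
Let $m\in\cM(h,d)$ with $m<p$, and let $\chi\in\F_p[z]$ be monic of degree at most $\gamma$. Then $z$ has at most $\cO_p(h,d)$ distinct powers modulo $\chi(z)(z^m-1)$.
\end{lemma}

\begin{proof}
We may assume that $\deg\chi=\gamma$. Let $a$ be the multiplicity of $z$ in $\chi$. Let $n_1,\dots,n_s$ be the degrees of the distinct irreducible factors of $\chi$ that do not divide $z(z^m-1)$, and put $b=\gamma-a-\sum n_i$. Every nonzero root of $\chi(z)(z^m-1)$ has multiplicity at most $b+1$. So the number of powers is at most
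\[
a+p^{\lceil\log_p(b+1)\rceil}\lcm(m,p^{n_1}-1,\dots,p^{n_s}-1).
\]
If $\gamma=1$, then $m=2$ and this is at most $2p$. Let $\gamma\ge2$. If $a\ge1$ or $b\ge2$, it is at most $1+(p-1)p^{\gamma-1}<p^\gamma$. If $a=0$ and $s\ge2$, it is less than $mp^\gamma/(p-1)\le p^\gamma$. These cases are covered because $\cO_p(h,d)\ge p^\gamma-1$. The remaining cases have $a=0$, $s=1$, and $b\le1$, and they give the two expressions that define $\cO_p(h,d)$.
\end{proof}

\begin{proposition}\label{exact upper}
If $p>\max\cM(h,d)$, then $N_q(h,d)\le q^{hd}-q^{h(d-1)}+\cO_p(h,d)$.
\end{proposition}

\begin{proof}
Let $m_0$ be the lcm of the degrees of the points of $\Dl+\Dr$. Since $O$ is a rational point of $\Dl$, we have $\lcm(h,m_0)\in\cM(h,d)$. If $\Dt$ is a single point of degree $h$ in $X^\circ$, then $\omega_F$ has only simple poles, and Lemmas~\ref{cosets}, \ref{orbit bound}, and~\ref{arithmetic} give the result.

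Otherwise, $\Dt$ contains a point of degree at most $h/2$, or it is a single point outside $X^\circ$. Since $h+1\le q$, Lemma~\ref{cosets} gives $\size\cK\le(1-q^{-h/2})q^{hd}$ in both cases. Thus
\[
q^{hd}-q^{h(d-1)}-\size\cK\ge(q^{h/2}-1)p^{\gamma+1}.
\]
The lcm of the degrees of the points of $\Dt$ is at most $2^{h-1}\le q^{h/2}-1$, and $m_0\le p-1$. By~\eqref{general orbit}, $\size{\orb(\omega_F)}\le(q^{h/2}-1)p^{\gamma+1}$. So $N(F)\le q^{hd}-q^{h(d-1)}$.
\end{proof}

\subsection{The monodromy of $\sigma_0$}

To attain this bound, we must prescribe the action of $\Lambda_0$. We compute the relevant monodromy by degenerating to reducible curves, a method used for moduli spaces of curves in~\cite{AP}. In this subsection we work over $\bar k$.

\begin{notation*}
Let $\cP$ be the affine space of polynomials
\[
P=\sum_{i=0}^hA_i(y)x^i=\sum_{j=0}^dB_j(x)y^j.
\]
Let $V$ be the space of polynomials $S$ with $\deg_xS\le h$ and $\deg_yS\le d-1$, and let $n=(h+1)d$ be its dimension. Formula~\eqref{numerators} defines $\sigma_0$ on $V$ for every $P$. It is the Cartier operator on the $2$-forms $S\,dx\wedge dy/(xP)$. These have at most simple poles along $P=0$ and the three lines $x=0$, $x=\infty$, and $y=\infty$. At a normal crossing of this divisor, $\sigma_0$ takes the $p$th root of the iterated residue.

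Let $\cU\subset\cP$ be the open set where $\sigma_0$ is bijective and $A_0,A_h,B_d$ are square-free of degrees $d,d,h$. For $P\in\cU$, the fixed points of $\sigma_0$ form an $n$-dimensional $\F_p$-space $\cV_P$ that spans $V$. These spaces form an \'etale local system $\cV$ on $\cU$~\cite[Proposition~4.1.1]{Katz}. The curve $P=0$ meets the three lines in $2d+h$ \emph{border points}. The residues at these points map $\cV_P$ onto the vectors in $\F_p^{2d+h}$ with sum $0$. The kernel $\cH_P$ has dimension $\gamma$.
\end{notation*}

Fix a square-free $B$ of degree $h$ with $B(0)\ne0$, and let $\cU_B$ be the set of $P\in\cU$ with $B_d=B$. Put $u=y^d-y$, and let $I$ and $J$ be the sets of roots of $B$ and $u$. We take $P_0=B(x)u(y)$ as a base point. Its curve is a grid of lines. Residues identify $\cV_{P_0}$ with the matrices $(c_{ij})$ over $\F_p$ that have rows indexed by $I^+=I\cup\{0,\infty\}$, columns indexed by $J$, and zero column sums. The subspace $\cH=\cH_{P_0}$ consists of the matrices that vanish in rows $0$ and $\infty$ and also have zero row sums.

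Let $\Pi\subseteq\GL(\cV_{P_0})$ be the geometric monodromy group over $\cU_B$. It acts on $\cH$, and it permutes the border points on $x=0$ and on $x=\infty$.

\begin{proposition}\label{monodromy}
The map $\Pi\to\GL(\cH)\times\mathfrak S_d\times\mathfrak S_d$ is surjective. Moreover, $\Pi$ contains the maps
\begin{equation}\label{shear}
c\mapsto c+(c_{0j}-c_{0j'})\eta\qquad(j,j'\in J,\ \eta\in\cH).
\end{equation}
\end{proposition}

\begin{proof}
Fix $i\in I$ and $a\notin I^+$, and put $\mu(x)=(x-a)/(x-i)$. Consider the family
\[
P=B(x)\bigl(u(y)+\mu(x)G(y)\bigr),\qquad\deg G<d.
\]
The polar divisor contains the $h+1$ lines $x=\kappa$ with $\kappa\in I^+\setminus\{i\}$. Suppose that each $u+\mu(\kappa)G$ is square-free. The residues at its roots determine the restriction of $S$ to $x=\kappa$, so all these residues together are coordinates on $V$. Hence $P\in\cU_B$, and $\cV_P$ is the space of $\F_p$-valued functions on these roots.

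Each polynomial $u+\mu(\kappa)G$ has monodromy $\mathfrak S_d$, with a transposition as inertia along its irreducible discriminant hypersurface. These hypersurfaces are distinct, since $G=y/\mu(\kappa)$ lies on only one of them. So the family has monodromy $\mathfrak S_d^{h+1}$. In other words, $\Pi$ contains every map that permutes the entries within a row $\kappa\ne i$ and adjusts row $i$ to restore the column sums.

Let $i,i'\in I$ and $\kappa\in I^+$ be distinct. Swap $c_{\kappa j}$ and $c_{\kappa j'}$ while adjusting row $i$, and then swap them back while adjusting row $i'$. Conjugate the result by a permutation of row $i$ that adjusts row $i'$. We find that $\Pi$ contains
\begin{equation}\label{elementary}
c\mapsto c+(c_{\kappa j}-c_{\kappa j'})\,(\mathbf e_i-\mathbf e_{i'})\otimes(\mathbf e_l-\mathbf e_{l'})
\end{equation}
for all $j,j',l,l'\in J$, where the $\mathbf e$'s are standard basis vectors. Taking $\kappa=0$ gives~\eqref{shear}.

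Permuting rows $0$ and $\infty$ shows that $\Pi\to\mathfrak S_d\times\mathfrak S_d$ is onto. Let $\Pi_1$ be its kernel. It remains to show that $\Pi_1$ maps onto $\GL(\cH)$.

Suppose that $h\ge3$, and fix $i'\in I$. The other $h-1$ rows identify $\cH$ with $Y^{h-1}$, where $Y\subset\F_p^J$ is the space of vectors with sum $0$. Since $p\nmid d$, differences of coordinates span the dual of $Y$. So the maps~\eqref{elementary} with $\kappa\in I$ generate all elementary block matrices, and these generate $\SL(\cH)$.

If $h=2$ and $d\ge3$, we exchange rows and columns. For $j\in J$, use the family $P=u(y)\bigl(B(x)+G(x)/(y-j)\bigr)$ with $\deg G\le h$. For $l\in J\setminus\{j\}$, the discriminant hypersurfaces of $B+G/(l-j)$ are distinct, since $G=(j-l)B$ lies on only one. As before, $\Pi_1$ contains the map that swaps the two entries of column $l$ indexed by $I$ and adjusts column $j$. The same argument then gives $\SL(\cH)$. If $h=d=2$, then $\SL(\cH)$ is trivial.

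Finally we produce every determinant. Choose distinct $\alpha_1,\alpha_2\in I$, and put
\[
E_t=(x-\alpha_1)(x-\alpha_2)y^2-(x-a)(x-t),\qquad P_t=\frac{E_t\,B(x)}{(x-\alpha_1)(x-\alpha_2)}\prod_{l=3}^d(y-\nu_l).
\]
The curves $E_t=0$ form a Legendre family of genus $1$, whose parameter is the cross-ratio of $\alpha_1,\alpha_2,a,t$. By Igusa's theorem~\cite{Igusa}, the Hasse invariant of the Legendre family has simple zeros, and they lie at smooth fibers. Let $t_0$ be such a zero of the Hasse invariant $\mathrm{Ha}(t)$ of $E_t$. For general $a$ and $\nu_l$, we have $t_0\notin I^+$, and the polar divisor has normal crossings at $t=t_0$.

A form whose residues vanish at all crossings has no pole along any of the lines, so it equals $\lambda\,dx\wedge dy/E_t$ for some $\lambda$. It is fixed by $\sigma_0$ when $\lambda^p=\mathrm{Ha}(t)\lambda$. Hence $P_t\in\cU_B$ for general $t$. Inertia at $t_0$ acts on this line of fixed forms through all of $\F_p^\times$. It acts trivially on the quotient, since it fixes the crossings. So $\Pi_1$ contains elements of every determinant on $\cH$.
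\end{proof}

The differential $y\,dx/x$ has numerator $S_0=yP_y-d\cdot P\in V$. The next lemma ensures that its period is generically the order of $\Lambda_0$.

\begin{lemma}\label{cyclic}
For generic $P\in\cP$, the vectors $S_0,\sigma_0S_0,\dots,\sigma_0^{n-1}S_0$ form a basis of $V$.
\end{lemma}

\begin{proof}
At a geometric generic point, let $\cV'\subseteq\cV_P$ be the smallest $\F_p$-subspace whose span contains $S_0$. By Moore's determinant, it suffices to show that $\cV'=\cV_P$.

The border residues of $y\,dx/x$ are the roots of $A_0$, the negatives of the roots of $A_h$, and the values $-B_{d-1}(\zeta)/(\zeta B_d'(\zeta))$ at the roots $\zeta$ of $B_d$. The $h+1$ coefficients of $B_{d-1}$ let us prescribe these last $h$ values and the sum of the roots of $A_0$. The lower coefficients of $A_0$ and $A_h$ are free. So the only linear relation among the border residues is that their sum is $0$, and $\cV'$ maps onto $\cV_P/\cH_P$. Since $\cV'$ is invariant under monodromy, the maps~\eqref{shear} show that it contains $\cH_P$.
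\end{proof}

\subsection{Choosing the polynomial}

We use the following form of the Lang--Weil estimate, due to Cafure and Matera~\cite{CM}. Let an absolutely irreducible affine variety over $k$ have dimension $n\ge1$ and degree $\delta$, with $q>2(n+1)\delta^2$. Then its number of rational points differs from $q^n$ by at most $\delta^2q^{n-1/2}+5\delta^{13/3}q^{n-1}$.

\begin{proposition}\label{exact lower}
There is an integer $f_0(h,d)$ with the following property. If $p>\max(h,d)$ and $f\ge f_0(h,d)$, then some Furstenberg series $F$ of height $h$ and degree $d$ has $N(F)\ge q^{hd}-q^{h(d-1)}+\cO_p(h,d)$.
\end{proposition}

\begin{proof}
We write $C$ for constants that depend only on $h$ and $d$. Let $B\in k[x]$ be a nonzero multiple of a primitive polynomial of degree $h$. The Frobenius elements of the points of $\cU_B(k)$ lie in one coset of $\Pi$, whose elements permute the border points on $y=\infty$ in an $h$-cycle.

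We first find an element $\phi$ of this coset that has order at least $\cO_p(h,d)$ and fixes a border point $(0,j)$. Let $m\in\cM(h,d)$. By Proposition~\ref{monodromy}, we can make $\phi$ fix $(0,j)$, act on the border points with order $m$, and act on $\cH$ in any way we like. If it acts on $\cH$ with order $p^\gamma-1$, then its order is a multiple of $\lcm(m,p^\gamma-1)$.

Alternatively, let $\phi$ fix some nonzero $\eta\in\cH$ and, if $\gamma\ge2$, act on a complement with order $p^{\gamma-1}-1$. We claim that we can also make its order divisible by $p$. Suppose that it is not. Then $\phi$ has a fixed vector $c$ with residue $h$ at $(0,j)$, residue $-1$ at the points on $y=\infty$, and residue $0$ at the other border points. Composing $\phi$ with a map~\eqref{shear} gives an element that fixes $\eta$ and sends $c$ to $c\pm h\eta$. Its order is divisible by $p$, and its actions on $\cH$ and on the border points are unchanged. One of the two choices, for a suitable $m$, gives the required $\phi$.

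Next we apply Chebotarev's argument. The variety of pairs consisting of $P\in\cU_B$ and a basis of $\cV_P$ is cut out by at most $C$ equations of degree at most $Cp$, in an affine space of dimension at most $C$. Each geometric component is a Galois cover of $\cU_B$ with group $\Pi$, and has dimension $n$ and degree at most $p^C$. Twist the $k$-structure of the ambient space by the linear action of $\phi$. One component then becomes an absolutely irreducible variety over $k$, and its rational points lie above polynomials with Frobenius class $\phi$. For $q\ge p^C$, we obtain at least $q^n/(2\size\Pi)$ such polynomials. There are $(q-1)\varphi(q^h-1)/h$ choices of $B$, where $\varphi$ is Euler's function. In total we obtain a proportion at least $1/(p^C\log q)$ of $\cP(k)$.

Now discard each $P$ for which one of the following fails.
\begin{enumerate}
\item $\disc_yP$ is square-free of degree $2h(d-1)$, and its roots have nonzero sum.
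\item $\det\sigma_r\ne0$ for all $r$, on the space of numerators of $W_0$.
\item The vectors in Lemma~\ref{cyclic} form a basis.
\end{enumerate}
Each condition holds somewhere on $\cP$. For (1), take a general line in the space of binary forms of degree $d$, which meets the reduced discriminant hypersurface transversally. Compose with a general map of degree $h$, and translate $x$, noting that $p\nmid2h(d-1)$. Condition (2) holds at $P_0$, by residues, and (3) holds by Lemma~\ref{cyclic}. So the discarded polynomials lie on a hypersurface of degree at most $p^C$, and they form a proportion at most $p^C/q$.

Under (1), the curve is smooth and $b(X)\ne0$. The monodromy group of $x$ is transitive and generated by transpositions, so it is $\mathfrak S_d$. Call $P$ \emph{bad} if (1) and (2) hold, the curve has a rational point on $x=0$, and $\Dt$ is primitive but not full. The $q$ substitutions $P\mapsto(1+ty)^dP(x,y/(1+ty))$, for $t\in k$, permute $\cP(k)$. They preserve $(X,x)$ and replace $\Dt$ by $q$ distinct fibers of $y$. By Proposition~\ref{criterion B}, at most $d-2$ of them send a given $P$ to a bad polynomial. So the bad polynomials form a proportion at most $(d-2)/q$, and we discard them too.

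Some polynomial $P$ remains if $q>p^C\log q$. This holds for all $p$ once $f$ exceeds a bound $f_0(h,d)$. The curve $P=0$ has a rational point $O$ on $x=0$. By (3), $y\,dx/x$ has a nonzero residue at $\Dt$, so $x$ is unramified there. Thus $\Dt$ is primitive, and hence full. Let $F$ be the expansion of $y-y(O)$ at $O$. Then $\size\cK=q^{hd}-q^{h(d-1)}$ by~\eqref{full count}.

By (3), a power of $\Lambda_0$ that fixes $S_0$ is the identity. The $\bar k$-linear extension of $\Lambda_0$ is $\sigma_0^f$ followed by the $q$th power map on coefficients, so it acts on $\cV_P$ as Frobenius. Since $\Lambda_0$ fixes $dx/x$, the size of $\orb(\omega_F)$ is the order of $\phi$. Finally, $y$ takes $d\ge2$ distinct values on $\Dr$, so $\omega_F$ has a nonzero residue there. Therefore $\orb(\omega_F)$ is disjoint from $W$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
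Since $\max\cM(h,d)\ge\max(h,d)$, Propositions~\ref{exact upper} and~\ref{exact lower} both apply.
\end{proof}

\section{Small fields}\label{small}

For $d\ge2$, Theorem~\ref{lower} omits $q=2$, and it omits $q\in\{p,p^2\}$ when $d<p$. In the latter case, the determinants in Proposition~\ref{tame} have too large a degree for our argument. Every entry of~\cite[Table~1]{RSY} is consistent with the following.

\begin{conjecture}
For all $q$, $h$, and $d$, we have $N_q(h,d)\ge q^{hd}-q^{h(d-1)}$.
\end{conjecture}

The threshold $f_0(h,d)$ comes only from the point count in Proposition~\ref{exact lower}. The data in Section~\ref{numeric} suggest that it is unnecessary.

\begin{conjecture}
The bound in Theorem~\ref{exact} is attained for every $f\ge1$.
\end{conjecture}

\end{document}
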